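\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Simple PTAS for Euclidean TSP with Hyperplane Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Traveling Salesperson Problem with hyperplane neighborhoods asks for a shortest tour that meets each of $n$ given hyperplanes in $\R^d$. Antoniadis, Fleszar, Hoeksma, and Schewior showed that, for fixed $d$ and $\eps>0$, a $(1+\eps)$-approximation can be found in strongly polynomial linear time. Their analysis sparsifies the convex hull of an optimal tour by means of John's ellipsoid and core-sets.

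We give a short, elementary proof of this theorem. We dilate a tour slightly about one of its points, sample it at equal distances, round the samples to a grid, and add a single short detour at the center of the dilation. The detour meets all hyperplanes near the center. For all other hyperplanes, the dilation makes up for the sampling and rounding. The only external result that we use is linear programming in fixed dimension. The proof also covers the path version, needs no square roots, and gives a running time that is singly exponential in $d$.
\end{abstract}

\section{Introduction}

The Euclidean Traveling Salesperson Problem (TSP) has a Polynomial Time Approximation Scheme (PTAS) in every fixed dimension~\cite{Arora,Mitchell}. In TSP with Neighborhoods, introduced by Arkin and Hassin~\cite{AH}, the points are replaced by regions, and the tour may visit each region wherever it likes. How well this problem can be approximated depends strongly on the kind of region.

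This paper concerns regions that are hyperplanes. Antoniadis, Fleszar, Hoeksma, and Schewior~\cite{AFHS} answered a long-standing question by giving a PTAS for this case. Our purpose is to prove their theorem in a simpler way.

\paragraph{Further Related Work.}
For lines in the plane, an optimal tour can be computed in polynomial time~\cite{Jonsson}. Dumitrescu and Mitchell~\cite{DM} obtained a $\pi/2$-approximation in linear time by using a linear program (LP) to find a smallest disk that meets all lines. For hyperplanes in $\R^d$, Dumitrescu and T\'oth~\cite{DT} fitted boxes by LPs and obtained the ratio $(1+\eps)2^{d-1}/\sqrt d$. In contrast, the problem is APX-hard for flats of any dimension from $1$ to $d-2$~\cite{AKLV}. For recent work on the related problem of finding a minimum convex polytope that meets given regions, see~\cite{KNO}.

The scheme of~\cite{AFHS} enumerates the polytopes spanned by points of a constant-size grid and fits each of them to the input by an LP. Most of the work lies in showing that one of these polytopes is good. The convex hull of an optimal tour is put into John's position within its affine hull. A core-set then selects constantly many of its vertices, these are dilated, and each is replaced by the $2^d$ corners of a grid cell. That argument already incorporates simplifications suggested by Mitchell, and it is the simplest previous proof that we know of.

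\paragraph{Our Contribution and Techniques.}
We give a new proof of the main theorem of~\cite{AFHS}.

\begin{theorem}\label{thm:main}
Fix $d\in\mathbb N$ and $\eps>0$. Given $n$ hyperplanes in $\R^d$, one can compute in strongly polynomial linear time a tour that meets all of them and is at most $1+\eps$ times as long as a shortest such tour.
\end{theorem}

A tour is easy to approximate by a grid polygon with constantly many vertices: sample it and round the samples. The difficulty is that the polygon may miss hyperplanes that the tour barely touched. Suppose that we first dilate the tour about one of its points. It then overshoots each of its hyperplanes by an amount proportional to the distance of that hyperplane from the center. So only hyperplanes near the center can be lost, and one short detour at the center meets all of them.

This observation replaces the entire sparsification argument of~\cite{AFHS}. We need no ellipsoids, no core-sets, and no separate treatment of lower-dimensional tours. The algorithm becomes simpler as well. All shapes that we enumerate obey the same length bound, so it suffices to compare their scaling factors. We never solve a TSP instance on points or compare sums of square roots.

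Several ingredients come from earlier work. Enumerating grid shapes, optimizing over translation and scale, and dilating to regain feasibility are ideas of~\cite{AFHS}. The LP constraints go back to~\cite{DT}. It is a standard principle in the theory of core-sets that an additive error becomes a relative one when the convex hull contains a ball~\cite{AHV}. Koch~\cite[Theorem~8.3]{Koch} uses this principle to replace curves by inscribed polygons in an online search problem, where the ball is given. Visiting the vertices of a cross-polytope is a known way to meet all nearby hyperplanes~\cite{AHKS}. What we add is that the ball can be \emph{created} by one cheap detour, so that it need not be found by an affine normalization.

\paragraph{Overview of this Paper.}
Section~\ref{sec:prelim} fixes notation and states the LP result that we use. Section~\ref{sec:struct} shows that constantly many shapes suffice. Section~\ref{sec:algo} gives the algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:disc} treats paths and prescribed starting points.

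\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem Definition.}
The input consists of hyperplanes $h_i=\{x\in\R^d:\ip{a_i}{x}=c_i\}$ for $i=1,\dots,n$, where $a_i\in\Z^d\setminus\{0\}$ and $c_i\in\Z$. A \emph{tour} is a closed polyline. It may repeat vertices and edges, and it may be a single point. A tour is \emph{feasible} if it meets every $h_i$. We seek a feasible tour $T$ of minimum Euclidean length $|T|$.

\paragraph{Computational Model.}
An algorithm runs in \emph{strongly polynomial linear time} if it performs $O(n)$ arithmetic operations and comparisons and uses space polynomial in the length of the input. We use the following classical result, on which~\cite{AFHS} also relies.

\begin{theorem}[Megiddo~\cite{Megiddo}]\label{thm:lp}
For every fixed $k$, an LP with rational coefficients, $k$ variables, and $O(n)$ constraints can be solved in strongly polynomial linear time.
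\end{theorem}

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean norm and $e_1,\dots,e_d$ for the standard basis. For a polyline $Q$, a point $t$, and $\lambda\ge0$, the polyline $t+\lambda Q$ is the image of $Q$ under $x\mapsto t+\lambda x$. We may assume that $\eps\le1$, and we set
\[
  m=\lceil 7d^2/\eps\rceil, \qquad\text{so that } m\ge 7d^2 .
\]

\paragraph{Preliminary Observations.}
A linear function maps a polyline onto an interval, and it attains both ends of this interval at vertices. This gives the following test.

\begin{observation}\label{obs:cross}
A polyline meets the hyperplane $\{x:\ip ax=c\}$ if and only if it has vertices $p$ and $q$ with $\ip ap\le c\le\ip aq$.
\end{observation}

\section{Structural Results}\label{sec:struct}

We first describe the shapes that the algorithm enumerates.

\begin{definition}\label{def:template}
The \emph{star} is the tour that walks from the origin to each of the $2d$ \emph{tips} $\pm dm^2e_1,\dots,\pm dm^2e_d$ in turn, returning to the origin after each. A \emph{template} is the star followed by a polyline with vertices $q_0,\dots,q_{m^2}\in\Z^d$, where
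\[
  q_0=q_{m^2}=0\qquad\text{and}\qquad \|q_j-q_{j-1}\|\le m+d\quad\text{for } j=1,\dots,m^2 .
\]
\end{definition}

Each step $q_j-q_{j-1}$ lies in $\{-2m,\dots,2m\}^d$, so there are at most $(4m+1)^{dm^2}$ templates. The star has length $4d^2m^2$, so every template $Q$ satisfies
\begin{equation}\label{eq:length}
  |Q|\le 4d^2m^2+m^2(m+d)\le m^3\Bigl(1+\frac{5d^2}{m}\Bigr).
\end{equation}

The next lemma contains all the geometry that we need.

\begin{lemma}\label{lem:struct}
Let $T$ be a tour, let $t$ be a point of $T$, and let $\lambda=(1+1/m)\,|T|/m^3$. There is a template $Q$ such that $t+\lambda Q$ meets every hyperplane that $T$ meets.
\end{lemma}

\begin{proof}
If $|T|=0$, then $T$ is the point $t$ and any template works. Otherwise, after the change of coordinates $x\mapsto(x-t)/\lambda$, we may assume that $t=0$ and $\lambda=1$. The dilated tour $S=(1+1/m)\,T$ then passes through the origin and has length $m^3$.

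Traverse $S$ starting at the origin. For $j=0,\dots,m^2$, let $p_j$ be the point reached after length $jm$, and let $q_j$ be a point of $\Z^d$ nearest to $p_j$. Then $\|q_j-p_j\|\le\sqrt d/2\le d/2$. Hence $\|q_j-q_{j-1}\|\le m+d$, and clearly $q_0=q_{m^2}=0$. So these points define a template $Q$. Moreover,
\begin{equation}\label{eq:close}
  \text{every point of $S$ is within distance $m/2+d/2\le m$ of some $q_j$.}
\end{equation}

Consider a hyperplane that contains a point $x$ of $T$. Write it as $\{z:\ip uz=c\}$ with $\|u\|=1$ and $c\ge0$. The origin is a vertex of $Q$, so by Observation~\ref{obs:cross} it suffices to find a vertex $q$ of $Q$ with $\ip uq\ge c$.

\emph{Case 1: $c\le m^2$.} Some coordinate of the unit vector $u$ has absolute value at least $1/d$. One of the two tips on that axis therefore satisfies $\ip uq\ge m^2\ge c$.

\emph{Case 2: $c>m^2$.} The point $y=(1+1/m)\,x$ lies on $S$ and satisfies $\ip uy=c+c/m>c+m$. By~\eqref{eq:close}, some $q_j$ is within distance $m$ of $y$, and so $\ip{u}{q_j}\ge\ip uy-m>c$.
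\end{proof}

\section{Our Algorithm}\label{sec:algo}

The algorithm tries every template, computes its smallest feasible copy, and returns a copy with the least scaling factor.

\begin{lemma}\label{lem:alg}
Among all feasible tours $t+\lambda Q$, where $Q$ is a template, $t\in\R^d$, and $\lambda\ge0$, one with minimum $\lambda$ can be computed in strongly polynomial linear time.
\end{lemma}

\subsection{The LPs}

Fix a template $Q$. Let $\alpha_i$ and $\beta_i$ be the minimum and the maximum of $\ip{a_i}{q}$ over the vertices $q$ of $Q$. By Observation~\ref{obs:cross}, the tour $t+\lambda Q$ with $\lambda\ge0$ is feasible exactly if $(t,\lambda)$ satisfies the constraints of the LP
\[
\begin{array}{lll}
  \text{minimize} & \lambda\\[2pt]
  \text{subject to} & \ip{a_i}{t}+\lambda\alpha_i\;\le\; c_i\;\le\;\ip{a_i}{t}+\lambda\beta_i & \quad (i=1,\dots,n),\\[2pt]
  & \lambda\ge0,\quad t\in\R^d .
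\end{array}
\]
The tips of the star ensure that $\alpha_i<0<\beta_i$, so $t=0$ and a large $\lambda$ satisfy all constraints. As the objective is bounded below, the LP has an optimal solution.

\subsection{Proofs of Lemma~\ref{lem:alg} and Theorem~\ref{thm:main}, and the Running Time}

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
There are constantly many templates, and each has constantly many vertices. They can be listed with integer arithmetic by testing the squared lengths of their steps. For each template, we set up the LP with $O(n)$ operations. It has integer coefficients, $d+1$ variables, and $2n+1$ constraints, so Theorem~\ref{thm:lp} applies. We return $t+\lambda Q$ for an LP whose optimal value $\lambda$ is smallest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t+\lambda Q$ be the feasible tour computed by Lemma~\ref{lem:alg}, and let $T$ be any feasible tour. Lemma~\ref{lem:struct} and the minimality of $\lambda$ give $\lambda\le(1+1/m)\,|T|/m^3$. With~\eqref{eq:length}, the output has length
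\[
  \lambda|Q|\le\Bigl(1+\frac1m\Bigr)\Bigl(1+\frac{5d^2}{m}\Bigr)|T|
  \le\Bigl(1+\frac{5d^2+2}{m}\Bigr)|T|\le(1+\eps)\,|T| .
\]
The second inequality uses $5d^2\le m$, and the third uses $5d^2+2\le7d^2\le\eps m$.
\end{proof}

The dependence on $d$ and $\eps$ is easy to read off. The deterministic algorithm of Chazelle and Matou\v{s}ek~\cite{CM} solves an LP with $k$ variables and $N$ constraints in $k^{O(k)}N$ operations. With this solver, the total number of operations is
\[
  (4m+1)^{dm^2}\cdot\bigl(O(dm^2)+(d+1)^{O(d)}\bigr)\cdot n\;=\;2^{O(d^5\eps^{-2}\log(2d/\eps))}\,n .
\]
The exponent is polynomial in $d$ and $1/\eps$, whereas the bound stated in~\cite{AFHS} is $2^{O(1/\eps)^{d^2}}n$. We have not tried to optimize the exponent.

\section{Extensions and Discussion}\label{sec:disc}

The proof also yields the variants with open paths and with a given starting point that are discussed in~\cite{AFHS}. For a shortest \emph{path} that meets all hyperplanes, drop the condition $q_{m^2}=0$ from Definition~\ref{def:template}, and let $t$ be the first point of the path $T$ in Lemma~\ref{lem:struct}. Closedness of $T$ was used only to verify that condition, so all other steps are unchanged.

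If the tour or path must start at a given rational point $s$, we apply Lemma~\ref{lem:struct} with $t=s$ and fix $t=s$ in the LPs. Only the variable $\lambda$ remains. Each constraint is a lower bound on it, so even Theorem~\ref{thm:lp} is unnecessary in this case.

Our argument bypasses the sparsification theorem for general polytopes in~\cite{AFHS} and does not reprove it. It also says nothing about the exact complexity of the problem for $d\ge3$. A natural next question is whether, for fixed $d$, the running time can be made polynomial in $1/\eps$.

\end{document}
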